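\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rchi}{\widetilde{\chi}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A residue formula for the duality of almost complete intersections -- with a short proof of the signature theorem for non-isolated real singularities}
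\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Straten and Warmt showed that the torsion module $I/J$ of a one-dimensional almost complete intersection is self-dual. For the jacobian ideal of a real function $f$, they related the signature of this duality to the Milnor fibres of $f$. We give short proofs of both results. The pairing is the residue of $ab/u$ on a curve, and its signature is the average of the signatures of two isolated singularities $f\pm x_n^N$. No morsification is needed, so the signature formula holds for transverse type $A_1$ in every dimension, as they conjectured.
\end{abstract}

\section{Introduction}

Counting real solutions by the signature of a quadratic form is an idea of Hermite and Sylvester. Its local version is the theorem of Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Kh}, which has a well-known consequence for a germ $f\in P=\R\{x_1,\ldots,x_n\}$ with $f(0)=0$. Write $J_f$ for the jacobian ideal, $\rchi=\chi-1$ for the reduced Euler characteristic, and
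\[
F_\pm(f)=\{x\in\R^n \mid \|x\|\le\epsilon,\ f(x)=\pm\eta\},\qquad 0<\eta\ll\epsilon\ll1,
\]
for the two real Milnor fibres.

\begin{theorem}[\cite{EL}, \cite{Kh}, \cite{Ar}]\label{isolated}
If $P/J_f$ is finite-dimensional, the signature $\sigma(f)$ of the residue pairing on it satisfies
\[
\sigma(f)=-\rchi(F_-(f))=(-1)^{n-1}\rchi(F_+(f)).
\]
\end{theorem}

Van Straten and Warmt \cite{SW} carried both the pairing and the formula over to one-dimensional loci. Their algebraic result is the following.

\begin{theorem}\label{duality}
Let $(P,\m)$ be a regular local $K$-algebra of dimension $n$, and let $J=(f_1,\ldots,f_n)$ define a one-dimensional locus. Let $I$ be the saturation of $J$. Then $M=I/J=H^0_\m(P/J)$ is a Gorenstein module: an isomorphism $\phi:P\to\omega_P$ determines a non-degenerate pairing $B:M\times M\to K$ with $B(ra,b)=B(a,rb)$ for $r\in P$. This pairing is symmetric.
\end{theorem}

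For a real function $f$, take $f_i=\partial f/\partial x_i$ and $\phi(1)=dx_1\wedge\ldots\wedge dx_n$, and let $\sigma(f)$ be the signature of $B$. We call $J$ \emph{generically a complete intersection} if $J_\p$ has $n-1$ generators for each prime $\p\ne\m$ containing $J$. This holds for $J_f$ when $f$ has transverse type $A_1$, since $J_\p$ is then the maximal ideal of the regular ring $P_\p$.

\begin{theorem}\label{signature}
Let $f\in\R\{x_1,\ldots,x_n\}$, $f(0)=0$, have a one-dimensional critical locus. Suppose that the transverse type is $A_1$, or more generally that $J_f$ is generically a complete intersection. Then
\[
2\sigma(f)=-\rchi(F_-(f))+(-1)^{n-1}\rchi(F_+(f)).
\]
\end{theorem}

In \cite[Theorem 1.4]{SW} this is proved for transverse type $A_1$, provided that $f$ has a morsification or $n=3$. That this proviso can be dropped is conjectured in \cite[Remark 6.8]{SW}; we know of no earlier proof.

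The original proof of Theorem \ref{duality} uses a spectral sequence for the Koszul complex. The simplest proof known to us is Huneke's \cite[Theorem 2.1]{EU}, which also covers higher-dimensional Cohen--Macaulay situations. He divides out $n-1$ of the equations and then identifies both $M$ and its dual with an $\Ext^1$, using two long exact sequences and a double annihilator argument. We borrow his first step and replace the rest by the formula
\[
B(a,b)=\res(ab/u),
\]
where $u$ is the remaining equation. Symmetry is then visible, and non-degeneracy comes down to extending a linear form from a subspace. An algebraic proof of symmetry was asked for in \cite[\S7]{SW}. For generic complete intersections it also follows from the work of Eisenbud and Ulrich \cite{EU}, whose form is studied further by Bachmann and Wickelgren \cite{BW}.

The original proof of the signature formula needs duality in flat families, the existence of morsifications, the real forms of $A_1$, $A_\infty$ and $D_\infty$, a cut and paste argument, and a further deformation when $n=3$. We use none of these. The residue formula gives
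\[
2\sigma(f)=\sigma(f+x_n^N)+\sigma(f-x_n^N)
\]
by linear algebra, and Theorem \ref{isolated} evaluates the two terms.

Several ingredients have a history. Our formula imitates the linking form of a degenerate lattice. Real quadratic forms built from residues on curves appear in Montaldi--van Straten \cite{MS} and in Giraldo--G\'omez-Mont--Marde\v si\'c \cite{GGM}. Adding a power of a linear form is the device of Iomdin \cite{Io} and L\^e. Szafraniec \cite{Sz} computed real Euler characteristics by adding a power of the distance function, and Dutertre \cite{Du} proved a real L\^e--Iomdin formula by means of polar curves. Lemma \ref{fibre} is a homotopy statement of the same kind, with a direct proof.

Section 2 recalls the zero-dimensional residue. Section 3 proves Theorem \ref{duality}, and Section 4 computes the effect of a perturbation on the signature. Section 5 proves Theorem \ref{signature} and applies it to plane curves. No result of \cite{SW} is used in these proofs.

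\section{Residues of zero-dimensional complete intersections}

Let $P$ be a regular local $K$-algebra of dimension $n$ with residue field $K$, and fix $\phi:P\cong\omega_P$. (Other rings are treated in Remark \ref{general}.) Each system of parameters ${\bf g}=g_1,\ldots,g_n$ has a Grothendieck residue $\Res_{\bf g}:P/({\bf g})\to K$. We need its two basic properties; see \cite[Chapter 5]{GH} or \cite{Ku}.

\begin{theorem}\label{classical}
(i) The residue pairing $(a,b)\mapsto\Res_{\bf g}(ab)$ on $P/({\bf g})$ is non-degenerate.

(ii) If $g'_i=\sum_j c_{ij}g_j$ is another system of parameters, then $\Res_{\bf g}(a)=\Res_{\bf g'}(\det(c_{ij})\,a)$.
\end{theorem}

Now let $f_1,\ldots,f_{n-1}$ be a regular sequence. Put $R=P/(f_1,\ldots,f_{n-1})$ and let $Q$ be its total ring of fractions. The ring $R$ is Cohen--Macaulay of dimension one, so its non-zero-divisors in $\m$ are exactly its parameters. By (ii), the rule
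\[
\res(a/t):=\Res_{f_1,\ldots,f_{n-1},t}(a)\qquad(a\in R,\ t\text{ a parameter})
\]
defines a linear form $\res:Q\to K$. In this notation (i) reads as follows.

\begin{itemize}
\item[(R1)] For $\beta\in Q$, one has $\res(\beta R)=0$ if and only if $\beta\in R$.
\item[(R2)] For a parameter $t$, every linear form on $R/tR$ is $a\mapsto\res(a\beta)$ for some $\beta\in t^{-1}R$.
\end{itemize}

\section{The pairing in dimension one}

Let $J=(f_1,\ldots,f_n)$ have height at least $n-1$. By prime avoidance we can add to each $f_i$ a combination of the later ones so that $f_1,\ldots,f_{n-1}$ becomes a regular sequence. Let $R$ and $Q$ be as above, let $u\in R$ be the class of $f_n$, and write $I$ also for the image of $I$ in $R$. An element of $R/uR$ is $\m$-torsion precisely when a parameter kills it. Hence
\[
I=R\cap uQ,\qquad M=I/uR.
\]

\begin{definition}
For $a=u\alpha$ and $b=u\beta$ in $I$, with $\alpha,\beta\in Q$, put
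\[
B_u(a,b):=\res(u\alpha\beta)=\res(a\beta)=\res(\alpha b).
\]
\end{definition}

The last two expressions show that the value is independent of $\alpha$ and $\beta$, and that it vanishes if $a$ or $b$ lies in $uR$. So $B_u$ is a symmetric pairing on $M$, and $B_u(ra,b)=B_u(a,rb)$. If $u$ is a parameter, it is the residue pairing $\res(ab/u)$ on $R/uR$.

\begin{proof}[Proof of Theorem \ref{duality}]
Choose a parameter $t$ with $tM=0$. If $r\in R$ and $tr\in I$, then $r\in I$ and so $tr\in uR$. Thus $I\cap tR\subset uR$.

Let $\lambda$ be a linear form on $I$ that vanishes on $uR$. It is then a linear form on the subspace $I/(I\cap tR)$ of $R/tR$. Extend it to $R/tR$. By (R2) there is $\beta\in Q$ with $\lambda(a)=\res(a\beta)$ for all $a\in I$. Since $\lambda(uR)=0$, (R1) gives $b:=u\beta\in R$. So $b\in I$ and $\lambda=B_u(-,b)$. The map $M\to\Hom_K(M,K)$ is therefore surjective, and hence bijective.
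\end{proof}

\begin{remark}\label{general}
The argument works in any Gorenstein local ring $P$, with any residue field. In that case $Q/R$ is the injective hull of the residue field \cite[Chapter 3]{BH}, and we use the class of $u\alpha\beta$ in $Q/R$ as the pairing. A homomorphism $M\to Q/R$ extends to $R/uR$, so it is multiplication by some $\beta\in Q$ with $u\beta\in R$. Thus $M\to\Hom_R(M,Q/R)$ is onto, and the two modules have the same length.
\end{remark}

\begin{remark}[Agreement with the pairing of \cite{SW}]\label{compare}
The augmentation of the Koszul complex $K_\bullet({\bf f})\to P/J$ induces a map $e:\Ext^n_P(P/J,P)\to H^n({\bf f})=P/J$. The pairing of \cite[\S4]{SW} is given by
\[
B(a,e(\xi))=\mathrm{tr}\,\phi(\xi_*a),
\]
where $\xi_*:H^0_\m(P/J)\to H^n_\m(P)$ is induced by $\xi$. It is unchanged when the $f_i$ are transformed by a matrix of determinant one, so we may assume that $f_1,\ldots,f_{n-1}$ is regular. The augmentation then factors through the quasi-isomorphism from $K_\bullet({\bf f})$ to $R\xrightarrow{u}R$.

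Applying $\Hom_P(R,-)$ to the minimal injective resolution of $P$ gives $Q\to Q/R$ in degrees $n-1$ and $n$, and $\mathrm{tr}\,\phi$ restricts to $\res$ on $Q/R$. So $\xi$ is represented by a map $R/uR\to Q/R$, $1\mapsto\beta$, with $u\beta\in R$, and $\xi_*a=a\beta$. Subtracting the coboundary of $\beta\in Q$ shows that $e(\xi)=u\beta$. All this holds up to signs that depend only on $n$ and on conventions. As in \cite[Remark 2.4]{SW}, the overall sign is fixed by requiring that a regular sequence give the residue pairing. Therefore $B=B_u$. In particular $B_u$ depends only on ${\bf f}$ and $\phi$, and $\sigma(f)$ is unchanged by a rotation of the coordinates.
\end{remark}

\section{Behaviour under perturbation}

From now on $K=\R$. We keep $R$ fixed and write $\sigma(u)$ for the signature of $B_u$. We allow degenerate forms of finite rank when speaking of signatures. If $V$ carries a non-degenerate symmetric form, then for \emph{every} subspace $W$
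\begin{equation}\label{split}
\sig V=\sig W+\sig W^\perp.
\end{equation}
Indeed, $Z=W\cap W^\perp$ is isotropic, so $V$ has the same signature as $Z^\perp/Z=W/Z\oplus W^\perp/Z$.

\begin{proposition}\label{average}
Suppose that $u\in u^2Q$. If $t$ is a parameter in a sufficiently high power of $\m$, then $u\pm t$ are parameters and
\[
\sigma(u+t)+\sigma(u-t)=2\sigma(u).
\]
\end{proposition}

\begin{proof}
By assumption $uR/u^2R$ has finite length. Choose $j\ge1$ such that $\m^j$ kills both this module and $M$. Let $t\in\m^{2j}$ and put $w=u+t$. Then $tu=su^2$ for some $s\in\m^j$, that is,
\begin{equation}\label{unit}
wu=(1+s)u^2.
\end{equation}
A prime containing $w$ contains $u$ by \eqref{unit}, and hence contains $t$. So $w$ is a parameter. Let $L=\ann_R(u)$. We examine $B_w$ on the images of $I$ and $L$ in $R/wR$.

\emph{On $I$ the form $B_w$ equals $B_u$.} For $a=u\alpha$ and $b=u\beta$ in $I$, \eqref{unit} gives $ab/w=(1+s)^{-1}u\alpha\beta$, and $1+s$ acts as the identity on $M$.

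\emph{On $L$ the form $B_w$ equals $B_t$.} For $a\in L$ we have $wa=ta$, so $a/w=a/t$.

\emph{The image of $L$ is the orthogonal complement of the image of $I$.} One inclusion follows from $IL=0$. Conversely, let $r\in R$ satisfy $\res(ar/w)=0$ for all $a\in I$. Letting $a$ run through $uR$, we see from (R1) that $b:=ur/w$ lies in $R$, and hence in $I$. Now $B_u(a,b)=\res(ar/w)=0$ for all $a\in I$, so Theorem \ref{duality} gives $b=uc$ with $c\in R$. Thus $r-wc\in L$.

By \eqref{split} we obtain
\[
\sigma(u+t)=\sigma(u)+\sig(B_t|_L).
\]
Replacing $t$ by $-t$ changes the sign of the last term. Adding the two equations proves the claim.
\end{proof}

\section{Application to real singularities with one-dimensional critical locus}

\subsection{Adding a power of a coordinate}

\begin{lemma}\label{generic}
Let $f$ be as in Theorem \ref{signature} and put $f_i=\partial f/\partial x_i$. After a general rotation of the coordinates, $f_1,\ldots,f_{n-1},x_n$ is a system of parameters and $u\in u^2Q$.
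\end{lemma}

\begin{proof}
The first assertion says that the restriction of $f$ to the complex hyperplane $x_n=0$ has an isolated critical point. This is the usual Bertini property. It holds when the hyperplane contains no branch of the critical locus and is not a limit at $0$ of tangent hyperplanes to $\{f=0\}$. These conditions exclude a proper algebraic set of hyperplanes, so a general real one will do.

Let $\p$ be one of the finitely many minimal primes of $J_f$. As $(J_f)_\p$ has $n-1$ generators, there is a relation $\sum\xi_if_i=0$ with some $\xi_i\notin\p$. Under rotations the $\xi_i$ transform as the components of a vector field, so after a general rotation $\xi_n\notin\p$. Then $u=0$ in $R_\p$. At all other minimal primes of $R$ the element $u$ is a unit. Since $Q$ is the product of the localisations of $R$ at its minimal primes, $u\in u^2Q$.
\end{proof}

For a real analytic germ $f$ with $f(0)=0$, put $U_r(f)=\{x\mid\|x\|<r,\ f(x)<0\}$. We use two standard facts.

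\begin{itemize}
\item For small $r<r'$, the inclusion $U_r(f)\subset U_{r'}(f)$ is a homotopy equivalence, and these sets have the homotopy type of $F_-(f)$. This follows from the local conic structure and from Milnor's vector field on $\{f<0\}$, along which $-f$ and $\|x\|$ both increase; see \cite[\S\S2, 3, 11]{Mi}.
\item (\L ojasiewicz \cite{Lo}.) There is $\theta<1$ with $\|\nabla f\|\ge|f|^\theta$ near $0$.
\end{itemize}

\begin{lemma}\label{fibre}
For large even $N$, the fibres $F_-(f+x_n^N)$ and $F_-(f)$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Take $N$ even with $\theta+1/N<1$. Put $g=f+x_n^N$, and $h=(-f)^{1/N}$ on $\{f<0\}$. Then $\{g<0\}$ is the part of $\{f<0\}$ where $h>|x_n|$. For small $r$ we have
\[
\|\nabla h\|\ge\tfrac1N|f|^{\theta+1/N-1}\ge2\qquad\text{on }U_{2r}(f).
\]
Starting from $x\in U_r(f)$, follow the gradient line of $h$ at unit speed for time $\|x\|$, and call the end point $p(x)$. The path stays in the ball of radius $2\|x\|$ and $h$ increases along it, so it exists and lies in $U_{2r}(f)$.

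Along the path, $h$ grows at rate at least $2$ and $x_n$ changes at rate at most $1$. So a path that starts in $\{g<0\}$ stays there. Moreover, at every end point $h>2\|x\|\ge\|p(x)\|$, so $p(x)\in U_{2r}(g)$. In the sequence
\[
U_r(g)\hookrightarrow U_r(f)\stackrel{p}{\lra}U_{2r}(g)\hookrightarrow U_{2r}(f)
\]
both composites of two consecutive arrows are thus homotopic to inclusions that are homotopy equivalences. Hence $p$ is a homotopy equivalence.
\end{proof}

\subsection{The signature formula for functions}

\begin{proof}[Proof of Theorem \ref{signature}]
Choose coordinates as in Lemma \ref{generic}, and let $N$ be large and even. The functions $g_\pm=f\pm x_n^N$ have partial derivatives $f_1,\ldots,f_{n-1}$ and $f_n\pm Nx_n^{N-1}$. By Proposition \ref{average} with $t=Nx_n^{N-1}$, their Milnor algebras are finite-dimensional and
\[
2\sigma(f)=\sigma(g_+)+\sigma(g_-).
\]
Theorem \ref{isolated}, followed by Lemma \ref{fibre} for $f$ and for $-f$, gives
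\begin{align*}
\sigma(g_+)&=-\rchi(F_-(g_+))=-\rchi(F_-(f)),\\
\sigma(g_-)&=(-1)^{n-1}\rchi(F_+(g_-))=(-1)^{n-1}\rchi(F_+(f)).\qedhere
\end{align*}
\end{proof}

\begin{example}
For $f=x^2y$ we have $R=\R\{x,y\}/(2xy)$, $u=x^2$ and $I=(x)$, with $x=u/(x+y)$ in $Q$. Modulo $(2xy,x+y)$ the Jacobian determinant of these two functions is $-4x$, and its residue is the colength $2$. So $B(x,x)=\res(x/(x+y))=-1/2$ and $\sigma(f)=-1$. Each Milnor fibre consists of two arcs, in agreement with Theorem \ref{signature}. The value $+1$ listed in \cite[Example 6.5]{SW} has the wrong sign, as Theorem 1.4 of that paper also shows.
\end{example}

\subsection{The signature formula for plane curves}

The next statement is \cite[Theorem 1.5]{SW} when the curve has only nodes.

\begin{corollary}
Let $f\in\R[x,y,z]$ be homogeneous of even degree, and suppose that it defines a reduced curve whose complex singular points are all quasi-homogeneous. Let $V_\pm\subset\mathbb P^2(\R)$ be the region where $\pm f>0$. Then $\sigma(f)=\chi(V_+)-\chi(V_-)$.
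\end{corollary}

\begin{proof}
Let $g$ be an affine equation of the curve near a singular point. Along the corresponding line, away from the origin, $J_f$ is generated by $g$ and its two partial derivatives. Quasi-homogeneity makes $g$ redundant, so $J_f$ is generically a complete intersection. Theorem \ref{signature}, or Theorem \ref{isolated} if the curve is smooth, gives $2\sigma(f)=\chi(F_+)-\chi(F_-)$. Finally, $F_\pm$ has the homotopy type of $S^2\cap\{\pm f>0\}$, which is a double cover of $V_\pm$.
\end{proof}

\section{An open problem}

Some hypothesis is needed in Theorem \ref{signature}: according to \cite[Remark 6.10]{SW}, the formula fails for $(x^2+y^2)^3-4x^2y^2z^2$. In our proof the hypothesis serves only to produce \eqref{unit}, and so to identify $B_{u\pm t}$ with $B_u$ on $I$. Can the difference between the two sides of the formula be written in general as a sum of contributions from the real branches along which $J_f$ is not a complete intersection?

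\begin{thebibliography}{99}
\bibitem{Ar} V.~I.~Arnol'd, \emph{Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal. Appl. 12 (1978), 1--12.
\bibitem{BW} T.~Bachmann and K.~Wickelgren, \emph{On quadratically enriched excess and residual intersections}, arXiv:2112.05960.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.
\bibitem{Du} N.~Dutertre, \emph{On the topology of non-isolated real singularities}, arXiv:1901.06161.
\bibitem{EL} D.~Eisenbud and H.~Levine, \emph{An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. 106 (1977), 19--44.
\bibitem{EU} D.~Eisenbud and B.~Ulrich, \emph{Duality and socle generators for residual intersections}, J. reine angew. Math. 756 (2019), 183--226.
\bibitem{GGM} L.~Giraldo, X.~G\'omez-Mont and P.~Marde\v si\'c, \emph{Flags in zero dimensional complete intersections and indices of real vector fields}, arXiv:math/0612275.
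\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.
\bibitem{Io} I.~N.~Iomdin, \emph{Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. 15 (1974), 748--762.
\bibitem{Kh} G.~N.~Khimshiashvili, \emph{On the local degree of a smooth map}, Soobshch. Akad. Nauk Gruzin. SSR 85 (1977), 309--312.
\bibitem{Ku} E.~Kunz, \emph{Residues and Duality for Projective Algebraic Varieties}, American Mathematical Society, 2008.
\bibitem{Lo} S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.
\bibitem{Mi} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton University Press, 1968.
\bibitem{MS} J.~Montaldi and D.~van Straten, \emph{One-forms on singular curves and the topology of real curve singularities}, Topology 29 (1990), 501--510.
\bibitem{SW} D.~van Straten and T.~Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections -- with an application to non-isolated real singularities}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 249--268. Statement numbers refer to arXiv:1104.3070v1.
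\bibitem{Sz} Z.~Szafraniec, \emph{On the Euler characteristic of analytic and algebraic sets}, Topology 25 (1986), 411--414.
\end{thebibliography}

\end{document}
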